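\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\wick}[1]{{:}#1{:}}

\begin{document}

\title[Generic H\"older level sets on the Brownian trace]{Exact Hausdorff dimension of generic H\"older level sets on the Brownian trace}
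\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hausdorff dimension of the level sets of generic H\"older functions measures the thickness of their domain. It depends on fine connectivity properties and is hard to compute. We determine it, for every exponent, on the trace $B[0,1]$ of planar Brownian motion. Almost surely, for all $0<\alpha<1$, the level set of the generic 1-H\"older-$\alpha$ function on $B[0,1]$ has Hausdorff dimension exactly $\alpha$ at Lebesgue almost every level in the range. Both inequalities come from one construction, which rests on the self-duality and the level lines of the Gaussian free field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The level sets of a generic function on a compact set $F$ show how narrow the cross-sections of $F$ can be. For continuous functions their Hausdorff dimension is governed by the topological Hausdorff dimension of Balka, Buczolich and Elekes \cite{BBE}. A H\"older condition limits the amount of levels that can pass through one narrow place, and so it produces a whole spectrum of finer invariants.

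This spectrum, the \emph{H\"older thickness} $D_*(\alpha,F)$, was introduced by Buczolich, Maga and V\'ertesy \cite{BMV1}. They estimated it for the Sierpi\'nski triangle \cite{BMV2}, and later found bounds which match asymptotically as $\alpha\to0+$ \cite{BMV3}. Buczolich and Maga extended the theory to box dimensions \cite{BM1}. In \cite{BM2} they showed that the upper box dimension of generic level sets is $s-\alpha$ on connected self-similar sets of dimension $s>1$ with finitely many directions. That formula sees only the dimension of the domain. The Hausdorff spectrum sees its bottlenecks, and \cite{BM2} records that no explicit formula for it had been found. These computations also depend on exact self-similarity, so they do not apply to the classical random fractals.

\subsection{The main result}

We find the Hausdorff spectrum of the planar Brownian trace in closed form.

\begin{theorem}\label{thm:main}
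Let $B$ be a planar Brownian motion and $F=B[0,1]$. Almost surely, for every $0<\alpha<1$ there is a dense $G_\delta$ set $\mathcal G\subseteq C_1^\alpha(F)$ such that
\[
\dim_H f^{-1}(r)=\alpha\qquad\text{for all $f\in\mathcal G$ and Lebesgue almost every $r\in f(F)$.}
\]
In particular, $D_*(\alpha,F)=\alpha$.
\end{theorem}

The general upper bound of \cite{BMV1} gives only $D_*(\alpha,F)\le1$ here, and we know of no earlier positive lower bound.

The value $\alpha$ comes from a quadratic energy. Suppose that the squares of the oscillations of $f$ on the grid squares of side $\eps$ have sum about $1$. Then the largest permitted oscillation, $\eps^\alpha$, can occur on about $\eps^{-2\alpha}$ squares, and a typical level set meets $\eps^{-\alpha}$ of them. For the upper bound we construct functions of nearly bounded energy which vary almost exclusively in the holes of $F$. For the lower bound we construct the dual objects: random crossings of nearly bounded energy which run almost exclusively through thickly visited points of $F$. The holes are described by low values of a Gaussian free field and the thick points by high values. By the symmetry of the field, the two tasks are the same.

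Several ingredients are borrowed. The combination of Keller's duality \cite{Keller} with Gaussian concentration is due to Biskup, Ding and Goswami \cite{BDG}. The use of conformal maps to compare crossings follows Dub\'edat and Falconet \cite{DF}. Level lines are iterated as in \cite{ASW}, and Brownian excursions are made independent as in \cite{DPRZ}. Gluing cut-off functions across scales is familiar from the theory of combinatorial modulus \cite{BK}. The main new steps are a first passage estimate (Lemma \ref{lem:linear}) and a refinement scheme which controls a linear and a quadratic energy at the same time (Lemma \ref{lem:refine}).

\subsection{Organization of the paper}

Section \ref{sec:prelim} collects notation and tools, and defines regular squares and the refinement scheme. In Section \ref{sec:det} we derive bounds on level sets from regularity alone. Section \ref{sec:gff} contains the key estimates, which show that squares are regular for the free field. They are transferred to Brownian motion in Section \ref{sec:bm}, and Theorem \ref{thm:main} is proved in Section \ref{sec:main}. The last section lists open problems.

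\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We identify $\R^2$ with $\C$, write $D(x,r)$ for open discs and put $\D=D(0,1)$. Lebesgue measure on $\R$ is $\lambda$. For compact $F$, the functions with $|f(x)-f(y)|\le|x-y|^\alpha$ form a complete space $C_1^\alpha(F)$ under the supremum metric.

The closed dyadic squares of side $2^{-n}$ form the family $\cD_n$. For a square $Q$, its area is $|Q|$, and $tQ$ is the concentric square $t$ times as large. We write $\osc(u,E)=\sup_Eu-\inf_Eu$. If $u$ is built from $u_1,\dots,u_m$ by maxima and minima, then $\osc(u,E)\le\sum_i\osc(u_i,E)$.

The constants $c,C>0$ may change from line to line. They may depend on fixed parameters, but not on the scale. An event depending on $K$ holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability at most $C\exp(-K^{7/4})$.

\subsection{Earlier results concerning H\"older functions}

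By \cite{BMV1}, the essential supremum of $r\mapsto\dim_Hf^{-1}(r)$ takes one and the same value for generic $f\in C_1^\alpha(F)$. This value is $D_*(\alpha,F)$. We use the following consequence of \cite[Lemma~4.4]{BMV1}.

\begin{lemma}\label{lem:lip}
For compact $F$ and $0<\alpha<1$, the Lipschitz functions whose H\"older-$\alpha$ constant is less than $1$ are dense in $C_1^\alpha(F)$.
\end{lemma}

Recall also that $x\mapsto\inf_y(f(y)+|x-y|^\alpha)$ extends any 1-H\"older-$\alpha$ function $f$ to the plane with the same constant.

\subsection{Various further tools}

The \emph{free field} $\Phi$ of a domain $\Omega$ is the centered Gaussian distribution whose covariance is the Dirichlet Green function $G_\Omega(x,y)=-\log|x-y|+O(1)$. Its average over a square $Q$ is denoted by $h_\Phi(Q)$. The field is conformally invariant. On an open set $U\subseteq\Omega$ it is the sum of a free field $\Phi^U$ of $U$ and an independent harmonic function, and the fields $\Phi^U$ of disjoint sets are independent. We freely use the variance bounds which follow from the logarithmic singularity. By Koebe's theorem we also have:
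\begin{enumerate}
\item[(G)] If $U$ has simply connected components and $\dist(Q,U^c)\le C\diam Q$, then the average over $Q$ of the free field of $U$, extended by zero, has bounded variance.
\end{enumerate}

Put $\Lambda=\pi/2$. A field with boundary values is a free field plus their bounded harmonic extension.

\begin{theorem}[\cite{SS,MS,WW}]\label{thm:line}
Let $\rho,\rho'>-2$ and $b\in\R$. Consider the field in the upper half-plane with boundary values $b-\Lambda\rho$ on $\R_+$ and $b+2\Lambda+\Lambda\rho'$ on $\R_-$. It can be coupled with an $\mathrm{SLE}_4$ curve from $0$ to $\infty$, with force points of weights $\rho$ at $0^+$ and $\rho'$ at $0^-$, as follows. Given the curve, the field consists of independent fields in the complementary components. They have the original boundary values on $\R$, the value $b$ on the right side of the curve, and $b+2\Lambda$ on its left side. The curve, called a level line, is continuous, simple and transient, and it hits $\R_+$ if $\rho<0$.
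\end{theorem}

Let $\nu_\Omega$ be the Brownian excursion measure of a disc $\Omega$. If it is restricted to the excursions hitting a smaller concentric closed disc, then it is finite, the first hitting point is uniform, and the rest of the path is a Brownian motion stopped on $\partial\Omega$. The next theorem contains the first passage set representation and the Wick square isomorphism of Aru, Lupu and Sep\'ulveda.

\begin{theorem}[{\cite[Sections 3 and 5.1]{ALS}}]\label{thm:iso}
There are absolute constants $c_1,c_2>0$ with the following properties. For $v>0$, let $\Xi_v$ be a Poisson process of intensity $c_1v^2\nu_\Omega$, and let $\mu_v$ be $c_2$ times its occupation measure.
\begin{enumerate}[(a)]
\item One can couple $\Xi_v$ with a free field $\Phi$ of $\Omega$ and a closed connected set $A$ containing $\partial\Omega$ and all the excursions, so that $\Phi+v=\mathfrak m+\Phi^{\Omega\setminus A}$. Here $\mathfrak m$ is a non-negative measure and, given $A$, the last term is a free field of $\Omega\setminus A$.
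\item If $\Phi_0$ is a free field of $\Omega$ independent of $\Xi_v$, then $\mu_v+\wick{\Phi_0^2}$ has the law of $v^2+2v\Phi+\wick{\Phi^2}$.
\end{enumerate}
\end{theorem}

We need two concentration inequalities \cite{Ledoux,RV}. Take a centered Gaussian vector with variances at most $\sigma^2$ and a function of it which is $\xi$-Lipschitz for the supremum norm. This function deviates from its median by more than $t$ with probability at most $2\exp(-t^2/2\xi^2\sigma^2)$. Next, for bounded $V$ the Hanson--Wright inequality gives
\begin{equation}\label{eq:HW}
\PP\Big(\Big|\int V\,\wick{\Phi^2}\Big|>t\Big)\le2\exp\big(-c\min\{t/b_1,\,t^2/b_2\}\big),
\end{equation}
where $b_1=\sup_{V(x)\ne0}\int G_\Omega(x,y)|V(y)|\,dy$ and $b_2=\iint G_\Omega(x,y)^2|V(x)V(y)|\,dx\,dy$.

Finally, for $\sigma$ univalent in $\D$ and $q>0$, Clunie and Pommerenke \cite{CP} bound the integral means:
\begin{equation}\label{eq:CP}
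I(r):=\frac1{2\pi}\int_0^{2\pi}|\sigma'(re^{it})|^q\,dt\le|\sigma'(0)|^q(1-r^2)^{-9q^2}.
\end{equation}
Indeed, Hardy's identity and $|\sigma''/\sigma'|\le6/(1-r^2)$ give $(rI')'\le36q^2rI/(1-r^2)^2$. Since $I$ increases, $I'/I\le18q^2r/(1-r^2)$.

\subsection{Auxiliary functions}\label{sub:aux}

A \emph{profile} is a real function $h$ on dyadic squares. A \emph{cut-off} for $Q$ is a continuous $\varphi:\C\to[0,1]$ which equals $1$ on $Q$ and vanishes outside $3Q$. For $Q\in\cD_n$ and $K\in\mathbb N$ put
\[
\Delta(Q')=h(Q')-h(Q),\qquad
\cE_{p,\xi}(\varphi)=\sum_{Q'\in\cD_{n+K}}\osc(\varphi,Q')^p\,e^{\xi\Delta(Q')}.
\]
A square $Q'\in\cD_{n+K}$ is \emph{active} if $\osc(\varphi,Q')>0$. Active squares lie in $3Q$.

We work along the scales $n_k=k^3$. The squares of $\cD_{n_k}$ are said to be of \emph{generation} $k$. For them we take $K=n_{k+1}-n_k$, so that $n_k\asymp K^{3/2}$.

\begin{definition}
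Let $0<\eta<1$ and $\xi>0$. A square of generation $k$ is \emph{$(\eta,\xi)$-regular} for $h$ if for every $\tau\in[0,1]$ it has a cut-off $\varphi$ such that
\[
\cE_{2-\tau,\tau\xi}(\varphi)\le e^{\eta K}\qquad\text{and}\qquad|\Delta(Q')|\le5K\text{ for all active }Q'.
\]
\end{definition}

Suppose that some squares of generations $k\ge k_0$ are declared \emph{live}, and that each live $Q$ is given a cut-off $\varphi_Q$. Starting from a finitely supported weight $\theta_{k_0}\ge0$ on generation $k_0$, define weights on later generations by
\[
\theta_{k+1}(Q')=\sum_{Q\text{ live, of generation }k}\theta_k(Q)\osc(\varphi_Q,Q').
\]

These weights bound the hitting probabilities of a random boundary. Start from an open set $U_{k_0}$ and a finite family $\cZ_{k_0}$ of squares of generation $k_0$. Let the $s_Q$ be independent and uniform in $(0,1)$. Put
\[
U_{k+1}=U_k\cup\bigcup_{Q\in\cZ_k\text{ live}}\{\varphi_Q>s_Q\}.
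\]
Let $\cZ_{k+1}$ consist of the squares of generation $k+1$ which meet $\{\varphi_Q=s_Q\}$ for some live $Q\in\cZ_k$. Induction gives the following.
\begin{enumerate}
\item[(Z1)] For $k_0\le j<k$, each member of $\cZ_k$ lies in $5Q$ for some live $Q\in\cZ_j$. Also $U_k\setminus U_{k_0}\subseteq\bigcup_{Q\in\cZ_{k_0}}5Q$.
\item[(Z2)] Each point of $\partial U_k$ lies in a member of $\cZ_k$, in a non-live member of an earlier family, or in $\partial U_{k_0}\setminus\bigcup\cZ_{k_0}$.
\item[(Z3)] If $\theta_{k_0}$ is the indicator of $\cZ_{k_0}$, then $\PP(Q\in\cZ_k)\le\theta_k(Q)$.
\end{enumerate}

\begin{lemma}\label{lem:refine}
Assume that all live squares are $(\eta,\xi)$-regular and that $k_0$ is large in terms of $\eta$ and $\xi$. For every $a>0$ and every $\theta_{k_0}$, the cut-offs can be chosen so that
\[
M_k:=\sum_{Q\in\cD_{n_k}}\big(\theta_k(Q)^2+a\,\theta_k(Q)e^{\xi h(Q)}\big)\le e^{2\eta n_k}M_{k_0}\qquad(k\ge k_0).
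\]
\end{lemma}

\begin{proof}
We follow a smoothed maximum of the two terms. Let $m_k=k^{5/2}$, and put
\[
\Psi_k(\theta,h)=\big(X^{1/m_k}+Y^{1/m_k}\big)^{m_k},\qquad X=\theta^2,\quad Y=a\theta e^{\xi h}.
\]
Then $\max(X,Y)\le\Psi_k\le2^{m_k}\max(X,Y)$. The power mean inequality gives $\Psi_{k+1}\le2^{m_{k+1}-m_k}\Psi_k$.

Let $Q$ be live of generation $k$, with $\theta=\theta_k(Q)>0$ and $h=h(Q)$. Let $\varphi_Q$ be the cut-off given by regularity for
\[
\tau=Y^{1/m_k}\big/\big(X^{1/m_k}+Y^{1/m_k}\big).
\]
For an active $Q'$ write $\omega=\osc(\varphi_Q,Q')$ and $\Delta=\Delta(Q')$. Hoeffding's lemma gives
\begin{align*}
\frac{\Psi_k(\theta\omega,h+\Delta)}{\Psi_k(\theta,h)}
&=\big((1-\tau)\omega^{2/m_k}+\tau(\omega e^{\xi\Delta})^{1/m_k}\big)^{m_k}\\
&\le\omega^{2-\tau}e^{\tau\xi\Delta}\exp\frac{(\log\omega-\xi\Delta)^2}{8m_k}.
\end{align*}
If $\omega\ge e^{-(5\xi+3)K}$, the last factor is $\exp O(k^{3/2})=e^{o(K)}$. Otherwise the ratio is at most $\omega e^{5\xi K}\le e^{-3K}$, and there are at most $9\cdot4^K$ active squares. So the ratios have sum at most $e^{\eta K+o(K)}$.

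Each $\theta_{k+1}(Q')$ is a sum of at most $9$ non-zero terms, and $\Psi_k(9\theta,h)\le81\Psi_k(\theta,h)$. Moreover, $m_{k+1}-m_k=o(K)$. Hence $\sum_Q\Psi_k(\theta_k(Q),h(Q))$ grows by a factor of at most $e^{2\eta K}$ from generation $k$ to $k+1$. The claim follows, since $2^{m_{k_0}+1}\le e^{2\eta n_{k_0}}$.
\end{proof}

\section{Generic level sets on domains with regular squares}\label{sec:det}

The two lemmas of this section concern a fixed compact set $F\subseteq\C$ and a fixed $0<\alpha<1$.

\begin{lemma}\label{lem:upper}
Let $\Omega\supseteq F$ be open and let $h$ be a profile. Assume the following.
\begin{enumerate}[(i)]
\item For arbitrarily small $\eta$ there is a $\xi$ such that, in each compact subset of $\Omega$, all squares of large generation are $(\eta,\xi)$-regular.
\item $\min\{h(Q):Q\in\cD_n,\ Q\cap F\ne\emptyset\}\ge-o(n)$.
\end{enumerate}
Then the generic $f\in C_1^\alpha(F)$ satisfies $\dim_Hf^{-1}(r)\le\alpha$ for almost every $r$.
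\end{lemma}

\begin{proof}
Fix $d>\alpha$ and let
\[
\mathcal I(f)=\inf\sum_i\osc(f,E_i)(\diam E_i)^d,
\]
the infimum being over finite covers of $F$ by subsets $E_i$. If $\mathcal I(f)=0$, then $\mathcal H^d(f^{-1}(r))=0$ for almost every $r$, by Fatou's lemma. The functional $\mathcal I$ is upper semicontinuous. So it suffices to show that $\{\mathcal I<\eps\}$ is dense for each $\eps>0$, and then to let $d\downarrow\alpha$.

Take $g$ from Lemma \ref{lem:lip}. After adding a constant, we may extend it to a non-negative Lipschitz function with compact support in $\Omega$. Choose $\eta$ in (i) with $2\eta<(d-\alpha)\log2$. Let $k_0$ be large, and declare live all squares in a compact neighborhood of the support of $g$. Put $\theta_{k_0}(Q)=\osc(g,Q)$. Then $\sum\theta_{k_0}^2\le C$, independently of $k_0$. Applying Lemma \ref{lem:refine} with $a$ small enough, we get
\begin{equation}\label{eq:two}
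\sum_Q\theta_j(Q)^2\le Ce^{2\eta n_j},\qquad\sum_Q\theta_j(Q)e^{\xi h(Q)}\le Ca^{-1}e^{2\eta n_j}\qquad(j\ge k_0).
\end{equation}

For $s>0$, run the random construction from $U^s_{k_0}=\{g>s\}$ and $\cZ^s_{k_0}=\{Q:s\in g(Q)\}$. All squares that occur are live. Hence every square of generation $k$ meeting $\partial U_k^s$ belongs to $\cZ_k^s$. By (Z3) and linearity, $\int_0^\infty\PP(Q\in\cZ_j^s)\,ds\le\theta_j(Q)$. Fix $k>k_0$. Let $u$ be the piecewise bilinear function which equals
\[
\int_0^\infty\PP(x\in U_k^s)\,ds
\]
at the vertices $x$ of $\cD_{n_k}$. Then $\osc(u,Q)\le\theta_k(Q)$ for $Q\in\cD_{n_k}$, and $|u-g|\le C2^{-n_{k_0}}$ by (Z1).

Call a square $Q$ of generation $j\in[k_0,k]$ \emph{heavy} if $\theta_j(Q)>2^{-\alpha n_{j+1}}/200$. Let $F_0$ be the set of points of $F$ which lie in $10Q$ for no heavy $Q$. We claim that $u$ is 1-H\"older-$\alpha$ on $F_0$. Let $x,y\in F_0$.
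\begin{itemize}
\item If $|x-y|>2^{-n_{k_0}}$, the bound follows for large $k_0$ from the estimate on $|u-g|$, since the H\"older constant of $g$ on $F$ is less than $1$.
\item Suppose $2^{-n_{j+1}}<|x-y|\le2^{-n_j}$ with $k_0\le j<k$. If $U_k^s$ separates a vertex next to $x$ from a vertex next to $y$, then by (Z1) we have $x\in10Q$ for some $Q\in\cZ_j^s$. There are at most $121$ such squares and none is heavy. So $|u(x)-u(y)|\le2^{-\alpha n_{j+1}}$.
\item If $|x-y|\le2^{-n_k}$, use that $u$ has Lipschitz constant at most $2^{(1-\alpha)n_k}$ on the segment $[x,y]$.
\end{itemize}
Extend $u|_{F_0}$ to an element of $C_1^\alpha(F)$ and truncate it between $g-C2^{-n_{k_0}}$ and $g+C2^{-n_{k_0}}$. The result is a function $f\in C_1^\alpha(F)$ which is close to $g$ and equals $u$ on $F_0$.

Cover $F$ by the sets $10Q\cap F$ with $Q$ heavy and the sets $Q\cap F_0$ with $Q\in\cD_{n_k}$. By \eqref{eq:two} and (ii),
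\[
\mathcal I(f)\le C\sum_{j\ge k_0}2^{2\alpha n_{j+1}}e^{2\eta n_j}2^{-(\alpha+d)n_j}+Ca^{-1}2^{-dn_k}e^{2\eta n_k+o(n_k)}.
\]
Since $n_{j+1}/n_j\to1$, the first term is small when $k_0$ is large. For fixed $k_0$, and thus fixed $a$, the second term tends to $0$ as $k\to\infty$.
\end{proof}

A \emph{row} of generation $k$ is a sequence $\mathsf R=(Q_1,\dots,Q_n)$ of $n=n_k$ horizontally consecutive squares of $\cD_n$. If $Q_1$ and $Q_n$ meet $F$, we fix points $x^-\in Q_1\cap F$ and $x^+\in Q_n\cap F$. We then define the possibly empty interval
\[
I(f,\mathsf R)=\big(f(x^-)+10\cdot2^{-\alpha n},\ f(x^+)-10\cdot2^{-\alpha n}\big).
\]

\begin{lemma}\label{lem:lower}
Let $0<d<\alpha$ and $3\eta<(\alpha-d)\log2$, and let $H$ be a profile. Let $\mathsf R$ be a row of generation $k_0$, where $k_0$ is large in terms of $\alpha,d,\eta,\xi$, and put $n=n_{k_0}$. Assume the following.
\begin{enumerate}[(i)]
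\item $\xi H(Q_i)\ge3n$ for all $i$.
\item Every square $Q\subseteq\bigcup_i5Q_i$ of generation $k\ge k_0$ with $\xi H(Q)\ge\eta n_k$ meets $F$ and is $(\eta,\xi)$-regular for $-H$.
\end{enumerate}
Then for every $f\in C_1^\alpha(F)$, the set of $r\in I(f,\mathsf R)$ with $\dim_Hf^{-1}(r)<d$ has outer measure at most $e^{-2n}$.
\end{lemma}

\begin{proof}
Let the squares in (ii) be live. Let $\cZ_{k_0}$ consist of the squares of the row, let $\theta_{k_0}$ be its indicator, and let $U_{k_0}$ be the half-plane below the midline of the row. Lemma \ref{lem:refine} with $h=-H$ and $a=e^{3n}$ gives
\begin{equation}\label{eq:low}
\sum_Q\theta_k(Q)^2\le2ne^{2\eta n_k},\qquad\sum_{Q\text{ not live}}\theta_k(Q)\le2ne^{3\eta n_k-3n}.
\end{equation}
Let $\bar f$ be a 1-H\"older-$\alpha$ extension of $f$ to the plane. Let $N$ be the union of the non-live members of all the families $\cZ_k$. By (Z3) and \eqref{eq:low},
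\begin{equation}\label{eq:jumps}
\int\PP\big(r\in\bar f(N)\big)\,dr\le C\sum_{k\ge k_0}2^{-\alpha n_k}\,n\,e^{3\eta n_k-3n}\le e^{-2n}.
\end{equation}

Let $Z$ be the set of points $x$ such that, for every $k\ge k_0$, we have $x\in5Q$ for some live $Q\in\cZ_k$. Since live squares meet $F$, we have $Z\subseteq F$. We claim that
\begin{equation}\label{eq:cross}
r\in I(f,\mathsf R)\setminus\bar f(N)\quad\Longrightarrow\quad Z\cap f^{-1}(r)\ne\emptyset.
\end{equation}
Enlarge the row by $4\cdot2^{-n}$ upwards and downwards, to a rectangle $\Pi$. Then $\bar f<r$ on the left side of $\Pi$ and $\bar f>r$ on its right side. So $\{\bar f=r\}$ contains a continuum in $\Pi$ joining the bottom to the top. By (Z1), the bottom lies in $U_k$ and the top misses $U_k$. Hence the continuum meets $\partial U_k$, and by (Z2) it does so at a point $x_k$ of a member of $\cZ_k$. By (Z1), any limit point of $(x_k)$ lies in $Z$. This proves \eqref{eq:cross}.

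Now call a square of generation $j$ \emph{heavy} if $\theta_j(Q)>2^{-dn_j}$, and put
\[
T_j(r)=\sum_{Q\text{ heavy},\ r\in\bar f(5Q)}\theta_j(Q).
\]
By \eqref{eq:low}, $\int T_j\le Cn\,2^{(d-\alpha)n_j}e^{2\eta n_j}$. So $\sum_jT_j(r)<\infty$ for almost every $r$. Take such an $r$, and suppose that $\dim_Hf^{-1}(r)<d'<d$. Given $j_0$, cover $f^{-1}(r)$ by discs $E_i$ of diameter less than $2^{-n_{j_0}}$, with $\sum(\diam E_i)^{d'}$ as small as we wish. Define $j(i)$ by $2^{-n_{j(i)+1}}<\diam E_i\le2^{-n_{j(i)}}$. Only boundedly many squares $Q$ of generation $j(i)$ have $5Q\cap E_i\ne\emptyset$. Therefore (Z3) gives
\[
\PP\big(Z\cap f^{-1}(r)\ne\emptyset\big)\le C\sum_i2^{-dn_{j(i)}}+\sum_{j\ge j_0}T_j(r).
\]
For large $j_0$ we have $2^{-dn_{j(i)}}\le(\diam E_i)^{d'}$, so this probability is zero. If also $r\in I(f,\mathsf R)$, then \eqref{eq:cross} shows that $\PP(r\in\bar f(N))=1$. By \eqref{eq:jumps}, such $r$ form a set of measure at most $e^{-2n}$.
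\end{proof}

\section{Constructing cut-offs for the free field}\label{sec:gff}

In this section the profile is $h=h_\Phi$. We first reduce the construction of cut-offs to an estimate, with positive probability, in one rectangle. We then prove this estimate for the quadratic and for the linear energy.

A \emph{gate} is a closed axis-parallel rectangle $R\subset\D$ with two opposite sides marked. For the free field $\Phi$ of $\D$ put
\[
\capa_K(R)=\inf_u\sum_{Q'\in\cD_K}\osc(u,Q'\cap R)^p\,e^{\xi h(Q')}.
\]
The infimum is over continuous $u:R\to[0,1]$ equal to $0$ on one marked side and to $1$ on the other, and the sum is over the squares meeting $R$. We say that $\mathsf P(p,\xi,\eta)$ holds if for some finite family of gates
\[
\liminf_{K\to\infty}\PP\big(\min_R\capa_K(R)\le e^{\eta K}\big)>0.
\]

Given $Q\in\cD_n$ and a large $K$, define $m$ by $K^2\le2^m<2K^2$. For $1\le i\le2^m/20$, let $\Gamma_i$ be the square curve at $\ell^\infty$-distance $10i\,2^{-n-m}$ from $Q$. The $i$th \emph{band} is the union of the squares $5S$, where $S\in\cD_{n+m}$ meets $\Gamma_i$. The bands lie in $3Q\setminus Q$ and are more than $2^{-n-m}$ apart. A band \emph{carries} a cut-off if all the active squares lie in the band and satisfy $|\Delta|\le4K$.

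\begin{lemma}\label{lem:boost}
Assume $\mathsf P(p,\xi,\eta)$, where $p\in\{1,2\}$ and $\xi\ge0$. Let $\Phi$ be the free field of a disc containing $9Q$. Then w.o.p., uniformly in $Q$ and the disc, at least a quarter of the bands carry a cut-off with $\cE_{p,\xi}\le e^{2\eta K}$.
\end{lemma}

\begin{proof}
\emph{Concentration.} The function $\log\capa_K(R)$ is $\xi$-Lipschitz in the vector $(h(Q'))$, whose variances are $O(K)$. So for each large $K$, some gate $R$ of the family satisfies
\begin{equation}\label{eq:gate}
\PP\big(\capa_K(R)>e^{\eta K+K^{2/3}}\big)\le C\exp(-cK^{1/3}).
\end{equation}

\emph{From a gate to a square.} Let $S=[0,1]^2$ and let $\Phi'$ be the free field of the interior of $5S$. We show that, with probability at least $1-C\exp(-cK^{1/3})$, there is a cut-off $\varphi$ for $S$ such that
\begin{equation}\label{eq:goodS}
\sum_{Q'\in\cD_K}\osc(\varphi,Q')^pe^{\xi h_{\Phi'}(Q')}\le e^{\eta K+CK^{2/3}},\qquad\max_{Q'\subseteq3S}|h_{\Phi'}(Q')|\le3K.
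\end{equation}
The second condition follows from a union bound. For the first, it suffices to find a function on $T=[-1,2]\times[\frac54,\frac74]$, equal to $1$ on the bottom and to $0$ on the top, with such a bound on its energy. Indeed, we can extend this function and its three rotated analogues by constants to $3S$, and take their minimum.

Divide the bottom and the top of $T$ into segments $I$ and $J$ of a small fixed length $s$. For a pair $I,J$, let $a$ lie at distance $s$ below the midpoint of $I$, and $b$ at distance $s$ above the midpoint of $J$. The map $z\mapsto\log\frac{z-a}{z-b}$ is univalent near $T$ and takes values in $\{0<\im w<2\pi\}$. Its real part is at most $\log4s$ on $I$ and at least $-\log4s$ on $J$. Compose it with a similarity which takes this strip onto the strip bounded by the lines of the unmarked sides of $R$. For small $s$ we obtain a map $\Theta$ which sends $I$ and $J$ beyond the two marked sides of $R$. Take a nearly optimal $u$ in \eqref{eq:gate} and extend it by constants to the strip. Then $u_{I,J}=u\circ\Theta$, or $1-u\circ\Theta$, equals $1$ on $I$ and $0$ on $J$.

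By conformal invariance and the Markov property, we can couple the two fields so that $\Phi'-\Phi\circ\Theta$ is harmonic in a fixed neighborhood of $T\cap\Theta^{-1}(R)$. The map $\Theta$ has bounded distortion there. Hence, for $Q',Q''\in\cD_K$ such that $\Theta(Q'\cap T)$ meets $Q''\cap R$, the difference $h_{\Phi'}(Q')-h_\Phi(Q'')$ is a centered Gaussian of bounded variance. All $O(4^K)$ of these differences are at most $K^{2/3}$, except with probability $C\exp(-cK^{4/3})$. Then $u_{I,J}$ obeys the required bound, and so does $\max_I\min_Ju_{I,J}$. This proves \eqref{eq:goodS}.

\emph{Independent bands.} Call $S\in\cD_{n+m}$ good if the rescaled form of \eqref{eq:goodS}, with $K-m$ in place of $K$, holds for the field $\Phi^{\operatorname{int}5S}$. Call the $i$th band good if all $O(K^2)$ squares $S$ meeting $\Gamma_i$ are good. The bands are good independently, each with probability at least $1/2$. So w.o.p. a quarter of them are good.

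Let $\mathfrak h_S$ be the harmonic part of $\Phi$ in $5S$. For $Q'\subseteq3S$, the average of $\mathfrak h_S$ over $Q'$ minus $h(Q)$ has variance $O(m)=O(\log K)$. So w.o.p. all these differences are at most $K^{19/20}$ in absolute value. For a good band, take the maximum of the cut-offs of its squares $S$ and the indicator of the region enclosed by $\Gamma_i$. This is a cut-off for $Q$ carried by the band, and its energy is at most $e^{\eta K+o(K)}$.
\end{proof}

\begin{lemma}\label{lem:quad}
$\mathsf P(2,\xi,\eta)$ holds for all $\xi\ge0$ and $\eta>0$.
\end{lemma}

\begin{proof}
On $R_0=[-\frac12,\frac12]^2$ define $w=e^{\xi h(Q')}$ on each $Q'\in\cD_K$. Let $u$ minimize $E=\int_{R_0}w|\nabla u|^2$, subject to $u=0$ on the left side and $u=1$ on the right side. The vector field $w\nabla u$ is divergence free. It has zero flux through the top and bottom, and total flux $E$. It is therefore the rotated gradient of a function which is constant on the top and on the bottom, with values differing by $E$. Dividing this function by $E$, we see that the minimal energy $E'$ from bottom to top, for the weight $1/w$, is at most $1/E$.

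The law of $\Phi$ is invariant under a quarter turn and under a change of sign. So $E$ and $E'$ have the same law, and $\PP(E\le1)\ge1/2$.

Extend $u$ by constants to the left and right, and mollify it at scale $2^{-K}$. On the gate $[-\frac58,\frac58]\times[-\frac14,\frac14]$ the result has squared oscillation at most $C\int_{3Q'}|\nabla u|^2$ on each $Q'$. With probability tending to $1$, the values of $h$ on neighboring squares differ by at most $K^{2/3}$. Hence this gate has $\capa_K\le Ce^{\xi K^{2/3}}$ with probability at least $1/2-o(1)$.
\end{proof}

For the linear energy we need a curve along which the field is very low, except on few squares. We lower the field in many small steps. The first ingredient is a boundary estimate of a standard type, compare \cite{MW}.

\begin{lemma}\label{lem:sle}
For each $q\in(0,1)$ there is a $\delta\in(0,\Lambda/2)$ with the following property. The curve of Theorem \ref{thm:line} with $\rho=-\delta/\Lambda$ and $\rho'=-2+2\delta/\Lambda$ meets $D(1,y)$ with probability at most $Cy^{1-q/2}$.
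\end{lemma}

\begin{proof}
Put $\chi=1-q/2$ and $\beta=1+\rho/2$, and choose $\delta$ so that $\beta^2>\chi$. Let $g_t$ be the Loewner maps, $W$ the driving function, $V$ the right force point and $X=g_t(1)$. Until $1$ is swallowed, put
\[
\Upsilon=\frac{X-V}{g_t'(1)},\qquad J=\frac{X-V}{X-W}\in(0,1].
\]
By Koebe's theorem, $\Upsilon$ is at most $4$ times the distance from $1$ to the curve. That distance does not decrease after $1$ is swallowed.

The process $W$ is twice a standard Brownian motion plus the drift $\rho\,dt/(W-V)$ and the drift from the left force point. The latter is non-positive since $\rho'<0$, and $J$ increases with $W$. We have
\[
ds:=-d\log\Upsilon=\frac{2J\,dt}{(X-W)(V-W)}.
\]
By It\^o's formula, for $b>0$ the drift of $J^b$ is at most $bJ^{b-1}(b-\beta-bJ)\,ds$. Thus the drift of $\psi(J)=J^\beta+\eps(1+J^{\beta/2})$ is at most
\[
\big(-\beta^2J^\beta-\tfrac14\eps\beta^2J^{\beta/2-1}\big)\,ds\le-\chi\psi(J)\,ds,
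\]
provided that $\eps>0$ is small. So $\Upsilon^{-\chi}\psi(J)$ is a positive local supermartingale. Since $\eps\le\psi\le3$, the process $\Upsilon$ reaches $4y$ with probability at most $Cy^\chi$.
\end{proof}

Fix $q\in(0,1/20)$ and the corresponding $\delta$. A \emph{channel of order $j$} is a Jordan domain with two marked boundary points, in which the field has boundary value $-j\delta$ on one boundary arc, the \emph{lower side}, and $-(j-1)\delta$ on the other. Its \emph{axis} is the hyperbolic geodesic joining the marked points.

The channel of order $0$ is $\D$ with marked points $\pm1$. Its field is $\Phi$ plus a harmonic function with values in $[0,\delta]$. In a channel of order $j$, run the level line of Theorem \ref{thm:line} with $b=-(j+1)\delta$, the lower side playing the role of $\R_+$. Its weights are those of Lemma \ref{lem:sle}. The points where it touches the lower side are \emph{contact points}. The pockets between the line and the lower side, from one contact point to the next, are channels of order $j+1$.

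Let $A_j$ be the closure of the union of $\partial\D$ and the lines drawn in the first $j$ steps. Let $Z_j$ consist of $\pm1$, the axes of the channels of order $j$, and the contact points of the first $j$ steps. By continuity of level lines, only finitely many channels of a given order have diameter above any given positive number. By induction, $Z_j$ is therefore a continuous curve from $-1$ to $1$.

\begin{lemma}\label{lem:channel}
There is a $C_1=C_1(q)>1$ such that for all $j$
\[
\EE\int_{Z_j}\dist(z,A_j)^{q-1}\,d\mathcal H^1(z)\le C_1^{j+1}.
\]
\end{lemma}

\begin{proof}
For a channel $P$, let $\ell(P)$ be the integral of $\dist(z,\partial P)^{q-1}$ along its axis. Clearly $\ell(\D)<\infty$. It suffices to prove two statements, conditionally on a channel $P$ with $\ell(P)<\infty$. First, the channels $P'$ created in $P$ satisfy $\EE\sum\ell(P')\le C\ell(P)$. Second, the contact points created in $P$ have zero length.

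Let $\sigma$ map the strip $\{0<\im w<\pi\}$ conformally onto $P$, taking $\R$ to the lower side. By Koebe's theorem,
\[
\ell(P)\asymp\sum_{l\in\mathbb Z}|\sigma'(l+i\pi/2)|^q.
\]
We work in the strip. A point $w$ on the axis of a pocket sees each side of the pocket with harmonic measure $1/2$. This has three consequences, with absolute constants:
\begin{itemize}
\item $\im w\le\pi/2$;
\item by Beurling's estimate, the distance from $w$ to the boundary of the pocket is at least $c\im w$;
\item the level line comes within $C\im w$ of $\re w$.
\end{itemize}

Consider the Whitney squares $S_{m,l}=[l2^{-m},(l+1)2^{-m}]\times[2^{-m},2^{1-m}]$ for $m\ge0$ and $l\in\mathbb Z$. Mark $S_{m,l}$ if the line comes within $C_22^{-m}$ of $l2^{-m}$, where $C_2$ is a large constant. The axes of the pockets are covered by marked squares. Their total length in $S_{m,l}$ is at most $C2^{-m}$. Indeed, by the second consequence, points of the axes in $S_{m,l}$ are $c2^{-m}$ apart if they lie in different pockets or at hyperbolic distance at least $1$ in one pocket. Koebe's theorem now gives
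\[
\sum_{P'}\ell(P')\le C\,\Sigma,\qquad\Sigma:=\sum_{S\text{ marked}}(\diam\sigma(S))^q.
\]

By Lemma \ref{lem:sle} and scale invariance, $S_{m,l}$ is marked with probability at most $C2^{-m(1-q/2)}$. Apply \eqref{eq:CP} to $\sigma$ composed with a conformal map of $\D$ onto the strip which takes $0$ to $l'+i\pi/2$. With the distortion theorem this yields
\[
\sum_{l'\le l2^{-m}<l'+1}(\diam\sigma(S_{m,l}))^q\le C2^{m(1-q+9q^2)}|\sigma'(l'+i\pi/2)|^q\qquad(l'\in\mathbb Z).
\]
Hence $\EE\Sigma\le C\sum_m2^{-m(q/2-9q^2)}\ell(P)\le C\ell(P)$. This is the first statement.

In particular, $\sum_{S\text{ marked}}\diam\sigma(S)<\infty$ almost surely. All Whitney squares above a contact point are marked. So the images of the contact points below one square of level $m$ form a set whose diameter is at most the sum of $\diam\sigma(S)$ over that square and the marked squares below it. Summing over the squares of level $m$ and letting $m\to\infty$ gives the second statement.
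\end{proof}

\begin{lemma}\label{lem:linear}
For each $\eta>0$ there is a $\xi_1$ such that $\mathsf P(1,\xi,\eta)$ holds for all $\xi\ge\xi_1$.
\end{lemma}

\begin{proof}
Take $q<\min(\eta/3,1/20)$ and $j=\lfloor\eta K/(3\log C_1)\rfloor$. Then $(j-1)\delta\ge c_0K$ for large $K$, where $c_0>0$ depends only on $\eta$. Put $\xi_1=2/c_0$ and fix $\xi\ge\xi_1$. Write $Z=Z_j$ and $d(z)=\dist(z,A_j)$.

\emph{The gates.} The lower side of a channel of order $1$ contains an arc inside $\D$. By scale invariance, the next level line touches this arc with positive probability. So there are $p_0,r_0>0$, independent of $K$, such that with probability at least $p_0$ some contact point of the second step lies in $D(0,1-r_0)$. The curve $Z$ joins this point to $\partial\D$.

Fix a dyadic $s<r_0/20$. Our gates are the rectangles with side lengths $5s$ and $s$ and with vertices in $s\mathbb Z^2$ which lie in $D(0,1-r_0/2)$; the short sides are marked. On the above event, a piece $Z'$ of $Z$ joins the long sides of one such gate $R$ inside its middle three fifths. By Lemma \ref{lem:channel} and Markov's inequality, with probability at least $p_0/2$ we also have
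\begin{equation}\label{eq:length}
\int_Zd^{q-1}\,d\mathcal H^1\le Ce^{\eta K/3}.
\end{equation}

\emph{The cover.} For $z\in Z'$ choose a dyadic square $Q\ni z$ whose side $r$ is the largest dyadic number not exceeding $\max\{2^{-K},s\,d(z)/100\}$. The set $Z\cap D(z,r)$ has length at least $r$, and $d\le Cr$ on it. So it contributes at least $cr^q$ to \eqref{eq:length}. For fixed $r$ these discs, one for each chosen square, have bounded overlap. Hence at most $CK2^{qK}e^{\eta K/3}$ squares are chosen.

Given the level lines, $\Phi$ is the sum of a free field of $\D\setminus A_j$ and a function which is at most $2\Lambda$ everywhere and at most $-c_0K$ in the channels of order $j$. A chosen square of side greater than $2^{-K}$ lies in such a channel. By (G) and a union bound, with probability tending to $1$ all chosen squares satisfy
\begin{equation}\label{eq:lowfield}
h(Q)\le C\sqrt K,\qquad\text{and}\qquad h(Q)\le-c_0K+C\sqrt K\ \text{ if }r>2^{-K}.
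\end{equation}

\emph{The function.} With probability tending to $1$, the following holds for every $Q\in\cD_{K-K'}$ with $0\le K'\le K$ and $9Q\subset\D$. There is a cut-off $\varphi_Q$ whose energy over $\cD_K$ satisfies
\[
\cE_{1,\xi}(\varphi_Q)\le2^{K'}e^{o(K)}.
\]
For $K'>K^{2/3}$, use Lemmas \ref{lem:quad} and \ref{lem:boost} with $2\xi$ and arbitrarily small $\eta$, and then the Cauchy--Schwarz inequality. The failure probability for each square is at most $C\exp(-K^{7/6})$. For $K'\le K^{2/3}$, use a standard Lipschitz cut-off and the union bound $|\Delta|\le CK^{5/6}$.

Combining this with \eqref{eq:lowfield} and $\xi c_0\ge2$, every chosen square satisfies
\[
\sum_{Q'\in\cD_K}\osc(\varphi_Q,Q')e^{\xi h(Q')}\le e^{o(K)}.
\]
Let $u$ be the maximum of these $\varphi_Q$ and the indicator of the component of $R\setminus Z'$ containing one marked side. Since $\max_Q\varphi_Q=1$ on $Z'$, the function $u$ is continuous and admissible, and its oscillation on a square is at most the sum of those of the $\varphi_Q$. So $\capa_K(R)\le e^{2\eta K/3+o(K)}$ with probability at least $p_0/2-o(1)$.
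\end{proof}

\begin{corollary}\label{cor:reg}
For each $0<\eta<1$ there is a $\xi_0(\eta)$ with the following property. Let $\xi\ge\xi_0(\eta)$ and let $\Phi$ be the free field of a disc containing $9Q$. Then w.o.p., for every $\tau\in[0,1]$, at least a quarter of the bands carry a cut-off with $\cE_{2-\tau,\tau\xi}\le e^{\eta K/2}$.
\end{corollary}

\begin{proof}
Let $\eta_1=\eta/14$ and $\xi_0=\xi_1(\eta_1)/\eta_1$. For a cut-off carried by a band, changing the second index of $\cE$ by $\eta_1$ changes the energy by a factor of at most $e^{4\eta_1K}$. So finitely many applications of Lemma \ref{lem:boost} give, w.o.p., the bound $e^{6\eta_1K}$ on $\cE_{2,\xi'}$ for all $\xi'\in[0,2\xi]$, and on $\cE_{1,\xi'}$ for all $\xi'\in[\xi_1(\eta_1),\xi]$. Each of these bounds holds for cut-offs carried by a quarter of the bands.

If $\tau\ge\eta_1$, use $\cE_{2-\tau,\tau\xi}\le\cE_{1,\tau\xi}$. If $\tau<\eta_1$, put $\xi'=2\tau\xi/(2-\tau)$. H\"older's inequality gives
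\[
\cE_{2-\tau,\tau\xi}\le\cE_{2,\xi'}^{\,1-\tau/2}(9\cdot4^K)^{\tau/2}\le e^{7\eta_1K}.\qedhere
\]
\end{proof}

\section{Regular squares of the Brownian path}\label{sec:bm}

Let $\mu$ be $c_2$ times the occupation measure of $B$ on $[0,1]$, and define the profile
\[
H(Q)=\sqrt{\mu(Q)/|Q|}.
\]
Where $H$ is large, its increments are close to those of a free field.

\begin{lemma}\label{lem:bm}
Let $0<\eta<1$, $\xi\ge\xi_0(\eta)$ and $\gamma>0$. Almost surely, for all large $k$, every square $Q$ of generation $k$ with
\[
H(Q)\ge\gamma n_k\qquad\text{and}\qquad\dist(Q,\{B_0,B_1\})\ge2n_k^{10}2^{-n_k}
\]
is $(\eta,\xi)$-regular for $-H$.
\end{lemma}

\begin{proof}
Write $n=n_k$. It suffices to treat the $O(4^n)$ squares in a fixed disc $D(0,N)$, on the event that $B[0,1]$ stays in this disc. Since $n\asymp K^{3/2}$, it is enough to prove that the claim holds w.o.p. for each square.

\emph{Reduction to a Poisson process.} Let $\Omega'\subset\Omega$ be the discs concentric with $Q$, of radii $10\cdot2^{-n}$ and $n^{10}2^{-n}$. A \emph{passage} is a piece of $B$ from an arrival at $\partial\Omega'$ to the next arrival at $\partial\Omega$. By the distance assumption, $\mu|_{\Omega'}$ is produced by the first $m$ passages, for some $m$.

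After each passage, the path leaves $D(0,N)$ before returning with probability at least $c/n$. So $m\le n^3$ w.o.p. From any point outside $\Omega$, the hitting distribution of $\partial\Omega'$ is uniform up to a factor $1+O(n^{-10})$. Hence, for each fixed $m\le n^3$, the first $m$ passages have density at most $2$ with respect to independent passages with uniform starting points.

Such independent passages are obtained from $\Xi_v$ by conditioning on exactly $m$ excursions hitting $\Omega'$. Choose $v$ so that the mean number of such excursions is $m$. Then the conditioning event has probability at least $c/\sqrt m$. All these losses are polynomial in $K$. So it suffices to prove the claim for $\mu_v$ in place of $\mu$, uniformly in $v$, with failure probability $\exp(-K^b)$ for some $b>7/4$. The proof of Corollary \ref{cor:reg} gives such a bound, since its error terms are $e^{-cK^2}$ and $C4^K\exp(-cK^{19/10}/\log K)$. The estimates below give it as well.

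\emph{Comparison with the field.} By Theorem \ref{thm:iso}(b), we can couple so that, for $S=Q$ and for all $S\in\cD_{n+K}$ in $3Q$,
\begin{equation}\label{eq:H}
H(S)^2=v^2+2vh_\Phi(S)+w(S)-w_0(S).
\end{equation}
Here $w$ and $w_0$ are the averages of $\wick{\Phi^2}$ and $\wick{\Phi_0^2}$. On $3Q$ we have
\[
G_\Omega(x,y)\le\log(2^{-n}/|x-y|)+C\log K.
\]
So the Gaussian tail bound and \eqref{eq:HW} show that w.o.p.
\[
|h_\Phi(Q)|\le K^{19/20},\qquad|w(Q)|+|w_0(Q)|\le K^{19/10}.
\]
If $H(Q)\ge\gamma n$, then \eqref{eq:H} gives $H(Q)=v+h_\Phi(Q)+o(K)$ and $v\ge cK^{3/2}$.

Next, let $l=\lceil K/\log K\rceil$. Take squares $Q_1',\dots,Q_l'\in\cD_{n+K}$ in distinct bands, take signs $\eps_i$, and put $V=\sum_i\eps_i\mathbf 1_{Q_i'}/|Q_i'|$. In \eqref{eq:HW} we have
\[
b_1\le C(K+l\log K)\le CK,\qquad b_2\le C(lK^2+l^2\log^2K)\le ClK^2.
\]
Hence $\sum_i\eps_iw(Q_i')>C_3lK^2$ has probability at most $2\exp(-cC_3lK)$. There are at most $(18\cdot4^K)^l$ choices of squares and signs. So, for a large constant $C_3$, w.o.p. fewer than $l$ bands contain a square with $|w|>C_3K^2$. The same holds for $w_0$.

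Apply Corollary \ref{cor:reg} to $-\Phi$. There are at least $cK^2$ bands, so for every $\tau$ some band supplied by the corollary has $|w|,|w_0|\le C_3K^2$ on all its squares. The active squares of its cut-off satisfy $|h_\Phi(Q')|\le5K$. By \eqref{eq:H},
\[
H(Q')=v+h_\Phi(Q')+O(K^2/v).
\]
Thus $H(Q')-H(Q)=h_\Phi(Q')-h_\Phi(Q)+o(K)$ on the active squares. The same cut-off therefore witnesses regularity for $-H$.
\end{proof}

A row of generation $k$ is \emph{$\gamma$-thick} if $H\ge\gamma n_k$ on each of its squares.

\begin{lemma}\label{lem:thick}
For every $0<\alpha'<1$ there is a $\gamma>0$ such that almost surely, for all large $k$, every point of $B[0,1]$ is within $2^{-\alpha'n_k}$ of a $\gamma$-thick row of generation $k$.
\end{lemma}

\begin{proof}
Write $n=n_k$, $r=2^{-n}$ and $\eps=(1-\alpha')/4$. A \emph{trial} starts at a stopping time, with the path at a point $z$, and lasts until the exit from $D(z,r^{1-\eps})$. Choose a row containing $z$ in a middle square. The trial succeeds if it makes this row $\gamma$-thick.

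From $\partial D(z,4nr)$, the path returns to $\partial D(z,2nr)$ before the end of the trial with a probability which does not depend on the starting point and is at least $1-2/(\eps n)$. Fix a large absolute constant $C_4$. If $\gamma$ is small, the path makes $m=\lceil C_4\gamma^2n^2\rceil$ such returns with probability at least $r^{\eps/2}$.

Condition on this event. Given its past, each of the $m$ subsequent journeys to $\partial D(z,4nr)$ is still a Brownian motion. The time it spends in a given square of the row has mean at least $cr^2$ and second moment at most $Cr^4\log n$. By Chebyshev's inequality for martingales, some square of the row has $H<\gamma n$ with conditional probability at most $Cn\log n/m$, which tends to $0$. So a trial succeeds with probability at least $r^{\eps/2}/2$, whatever the past.

From a given time, perform $\lceil r^{-\eps}\rceil$ consecutive trials. Except with probability $C\exp(-cr^{-\eps/2})$, one of them succeeds and together they last less than $r^{2-4\eps}$. By the Borel--Cantelli lemma, for large $k$ this happens from every multiple of $r^{2-4\eps}$ in $[0,1-r^{2-4\eps}]$. By L\'evy's modulus of continuity, every point of $B[0,1]$ is then within $Cr^{1-3\eps}\le r^{\alpha'}$ of a successful row.
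\end{proof}

\section{Proof of the main result}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The almost sure statements of the previous sections are needed only for countably many values of their parameters. So the exceptional null set does not depend on $\alpha$.

\emph{The upper bound.} Let $\Omega=D(0,N)$, and take $\Xi_1$, $\Phi$ and $A$ from Theorem \ref{thm:iso}(a). By Corollary \ref{cor:reg} and the Borel--Cantelli lemma, $h_\Phi$ almost surely satisfies condition (i) of Lemma \ref{lem:upper}.

If $Q$ meets $A$, then $h_\Phi(Q)+1$ is at least the average of $\Phi^{\Omega\setminus A}$ over $Q$. By (G), this average has bounded conditional variance. So almost surely $h_\Phi(Q)\ge-C\sqrt n$ for all large $n$ and all $Q\in\cD_n$ in $\Omega$ which meet $A$. Thus Lemma \ref{lem:upper} applies to every compact subset of $A\cap\Omega$.

Condition on the event, of positive probability, that some excursion hits $\overline\D$, and choose one such excursion at random. After the hit it follows $z+B$ until it leaves $\Omega$, where $|z|=1$ and $B$ is a Brownian motion independent of $z$. If $B[0,1]\subset D(0,N-1)$, then $z+B[0,1]$ is a compact subset of $A\cap\Omega$. The conclusion of Lemma \ref{lem:upper} is invariant under translations. Letting $N\to\infty$, we find that it holds almost surely for $F=B[0,1]$ and all $\alpha$.

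\emph{The lower bound.} Fix $\alpha$ and a rational $\alpha'\in(\alpha,1)$, and take $\gamma$ from Lemma \ref{lem:thick}. Let $\mathcal R_k$ be the finite family of $\gamma$-thick rows of generation $k$ whose distance from $\{B_0,B_1\}$ is at least $n_k^{11}2^{-n_k}$. The function
\[
e_k(f)=\lambda\Big(f(F)\setminus\bigcup_{\mathsf R\in\mathcal R_k}I(f,\mathsf R)\Big)
\]
is continuous on $C_1^\alpha(F)$, since $f(F)$ is an interval. Hence the sets
\[
\mathcal G_j=\{f:e_k(f)<2^{-j}\text{ for some }k\ge j\}
\]
are open. We show that they are dense.

Let $g$ be as in Lemma \ref{lem:lip}. Let $k$ be large, and put $n=n_k$ and $t=n2^{-n}$. Choose a maximal subfamily of $\mathcal R_k$ whose centers are $5t$ apart. For each chosen row take a function with values in $[-1,1]$ and Lipschitz constant at most $C/t$, which is supported within $2t$ of the center and equals $\pm1$ at $x^\pm$. Let $f$ be $g$ plus $\kappa t^\alpha$ times the sum of these functions. The supports are disjoint, so the added function has H\"older-$\alpha$ constant at most $C\kappa$. Thus $f\in C_1^\alpha(F)$ for a small $\kappa>0$ depending only on $g$ and $\alpha$, and $|f-g|\le\kappa t^\alpha$.

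Since $t+2^{-\alpha n}=o(t^\alpha)$, for each chosen row $I(f,\mathsf R)$ contains the interval of radius $\kappa t^\alpha/2$ around $g(x^-)$. By Lemma \ref{lem:thick}, every $x\in F$ at distance at least $2\cdot2^{-\alpha'n}$ from $\{B_0,B_1\}$ is within $C2^{-\alpha'n}=o(t^\alpha)$ of a chosen row. So these intervals contain $g(x)$ for all such $x$. As $g$ is Lipschitz and $g(F)$ is an interval, it follows that $e_k(f)\le Ct^\alpha$. Hence $\mathcal G_j$ is dense.

Let $f\in\bigcap_j\mathcal G_j$. By the Borel--Cantelli lemma, almost every $r\in f(F)$ belongs to $I(f,\mathsf R)$ for rows $\mathsf R\in\mathcal R_k$ of arbitrarily large generation.

Fix $0<d<\alpha$. Choose a rational $\eta$ with $0<3\eta<(\alpha-d)\log2$, and an integer $\xi\ge\max\{\xi_0(\eta),3/\gamma\}$. Apply Lemma \ref{lem:bm} with $\eta/\xi$ in place of $\gamma$. It shows that, for large $k$, every $\mathsf R\in\mathcal R_k$ satisfies the assumptions of Lemma \ref{lem:lower}; note that squares with $H>0$ meet $F$. There are $O(4^{n_k})$ rows in $\mathcal R_k$, and $\sum_k4^{n_k}e^{-2n_k}<\infty$. So almost every $r$ lies in only finitely many of the exceptional sets of Lemma \ref{lem:lower}. Consequently $\dim_Hf^{-1}(r)\ge d$ for almost every $r\in f(F)$.

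Let $d\uparrow\alpha$, and intersect $\bigcap_j\mathcal G_j$ with the dense $G_\delta$ set given by the upper bound. This proves the theorem.
\end{proof}

\section{Concluding remarks}

Lemma \ref{lem:linear} is a statement about Liouville first passage percolation: the exponent of the lightest crossing tends to zero as $\xi\to\infty$. It complements the theorem of Ding, Gwynne and Sep\'ulveda \cite{DGS} that this exponent is positive for each $\xi$.

The covers in Lemma \ref{lem:upper} mix many scales, and the whole argument is planar. Two natural problems therefore remain open.

\begin{question}
Do the level sets in Theorem \ref{thm:main} also have lower box dimension $\alpha$?
\end{question}

\begin{question}
What is $D_*(\alpha,F)$ when $F$ is the trace of Brownian motion in $\R^3$?
\end{question}

\end{document}
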